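\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rk}{rk}
\newcommand{\kk}{{\sf k}}
\newcommand{\ba}{\mathbf{a}}

\title{Height two complete intersection Jordan types\\ from the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N.~Altafi, A.~Iarrobino and L.~Khatami classified the Jordan types of linear forms on graded Artinian complete intersections $\kk[x,y]/(f,g)$, and matched them with the sets of vanishing higher Hessians. We give a short, self-contained proof of both results. The Euclidean algorithm applied to $f$ and $g$ produces a Jordan basis for multiplication by $x$, and the degrees of the remainders give both the Jordan type and the orders of the non-vanishing Hessians. The classification holds over every field.
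\end{abstract}

\tableofcontents

\section{Introduction.}\label{introsec}

Let $R=\kk[x,y]$, where $\kk$ is an arbitrary field, and let $A=R/I$ be a graded Artinian algebra. Multiplication by a non-zero linear form $\ell$ is nilpotent on $A$, so $A$ has a \emph{Jordan basis}: a basis made of \emph{strings} $z,\ell z,\ldots,\ell^{p-1}z$ with $\ell^pz=0$. The lengths of the strings form a partition $P_{\ell,A}$, the \emph{Jordan type} of $\ell$.

We are concerned with complete intersections (CI), where $I=(f,g)$ for two forms of positive degrees $r,s$. Such a quotient is Artinian exactly when $f$ and $g$ are coprime. It then has dimension $rs$ and Hilbert series $(1-t^r)(1-t^s)/(1-t)^2$, and this series determines $\{r,s\}$. Throughout we fix $d\ge2$ and $k\ge1$, and we set
\[
e=d+k-1,\qquad j=d+e-2.
\]
The CI algebras with generator degrees $d,e$ are those of Hilbert function
\begin{equation}\label{Teq}
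T=(1,2,\ldots,d-1,d^k,d-1,\ldots,2,1),
\end{equation}
in which $d$ is repeated $k$ times. Their socle degree is $j$.

\begin{definition}
A \emph{complete intersection Jordan type} (CIJT) for $T$ is a partition $P_{\ell,A}$, where $A$ is a graded CI quotient of $R$ with Hilbert function $T$ and $\ell\in R_1$ is non-zero.
\end{definition}

Number the rows and columns of a Ferrers diagram from $0$, and give the box in row $i$ and column $u$ the degree $i+u$. The \emph{diagonal lengths} of the partition count its boxes in each degree. The two theorems below are the main results of N.~Altafi, A.~Iarrobino and L.~Khatami in \cite{AIK}. The first is their Theorem~1; they work over an infinite field of characteristic zero or greater than $j$, a hypothesis we will not need for it.

\begin{thm}\label{thm1}
A partition is a CIJT for $T$ if and only if it has diagonal lengths $T$ and has either $d$ or $d+k-1$ parts.
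\end{thm}

Suppose now that the characteristic is zero or greater than $j$, and let $R$ act on $\kk[X,Y]$ by differentiation, written $\circ$. By F.H.S.~Macaulay's duality \cite{Mac}, a CI algebra of Hilbert function $T$ is $R/\Ann F$ for a form $F$ of degree $j$. For $0\le i\le d-1$ and $\ell=\xi x+\eta y$, let $\Hess^i_\ell(F)$ be the matrix $(\alpha\beta\circ F)$ evaluated at $(X,Y)=(\xi,\eta)$, where $\alpha,\beta$ run through a basis of $A_i=R_i$. Its determinant $h^i_\ell$ is the value at $\ell$ of the $i$-th \emph{Hessian} of T.~Maeno and J.~Watanabe \cite{MW}. The \emph{active} Hessians are $h^0,\ldots,h^{d-1}$ if $k\ge2$, and $h^0,\ldots,h^{d-2}$ if $k=1$. The second theorem is \cite[Theorems 2 and 3.8]{AIK}, stated there in characteristic zero.

\begin{thm}\label{thm2}
Let $\kk$ have characteristic zero or greater than $j$. Sending $P_{\ell,A}$ to the set of active Hessians that vanish at $\ell$ is a well-defined bijection from the CIJT partitions for $T$ onto the set of all subsets of the active Hessians. So there are $2^d$ such partitions if $k\ge2$, and $2^{d-1}$ if $k=1$.

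Explicitly, let $0=a_0<a_1<\cdots<a_b=n$, where $b\ge0$, and suppose that the active Hessians not vanishing at $\ell$ are $h^{a_1-1},\ldots,h^{a_b-1}$. Then
\begin{equation}\label{expliciteq}
P_{\ell,A}=\big(p_1^{n_1},\ldots,p_b^{n_b},(d-n)^{d-n+k-1}\big),
\end{equation}
where $n_m=a_m-a_{m-1}$ and $p_m=2d+k-1-a_{m-1}-a_m$. The last block is omitted if $n=d$.
\end{thm}

Our proof rests on the observation that the integers $a_m$ are the degrees met in the Euclidean algorithm for the two generators of $I$.

\begin{example}
Let $I=(y^3+x^3,\,x^2y^2)$, so that $T=(1,2,3,3,2,1)$, and take $\ell=x$. We divide with respect to $y$, and remove the power of $x$ from each remainder. Dividing $x^2y^2$ by $y^3+x^3$ leaves $x^2\cdot y^2$. Dividing $y^3+x^3$ by $y^2$ leaves $x^3\cdot1$. The forms $1,\ y^2,\ y^3+x^3$ have degrees $0,2,3$. Accordingly $P_{x,A}=(5,5,2)$, with strings beginning at $1,y,y^2$; and for the dual generator $F=X^4Y-XY^4$ we have $h^0_x=0$, while $h^1_x$ and $h^2_x$ are non-zero.
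\end{example}

The proof in \cite{AIK} passes to initial ideals, and derives an inequality on the parts of a CIJT from the relations in a standard basis. It then encodes \emph{all} partitions of diagonal lengths $T$ by branch labels, and determines which labels satisfy the inequality, treating $k=1$ and $k\ge2$ separately. The same authors and J.~Yam\'eogo later recovered the count of CIJT partitions from a general formula for the number of generators of a generic ideal in each Jordan cell, using hook codes \cite{AIKY}. We know of no other proof; see \cite{AIM} for a survey. The argument below needs no initial ideals, cells, branch labels or hook codes, and it treats all $k$ together. It consists of polynomial division, a dimension count, and a comparison of $P$ with a rectangle.

Several of its ingredients have earlier sources. The recursion in Lemma~\ref{euclidlem}A is, up to signs and powers of $x$, a special case of the construction in \cite[Lemma 2.5]{AIK}. Strings are obtained in \cite[Lemma 2.2]{AIK} from standard bases, which go back to J.~Brian\c{c}on \cite{Bri}. The ordering of disjoint intervals in Lemma~\ref{rectlem} has a counterpart in \cite[Lemma 2.10]{AIK}. Finally, $\Hess^i_x(F)$ is a Hankel matrix in the monomial basis, and the link between non-zero Hankel minors and the Euclidean algorithm is classical, going back to L.~Kronecker; products like our $y^vf_m$ appear there in the block factorization of Hankel matrices. See W.B.~Gragg and A.~Lindquist \cite{GL}, and O.~Holtz and M.~Tyaglov \cite[\S1]{HT}. Our contribution is to use the algorithm to write down a Jordan basis for every CI algebra, which removes the need to classify the other partitions of diagonal lengths $T$. No result of these papers is assumed.

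\vskip 0.2cm\noindent
{\bf Outline of results.}
In Section~\ref{chainsec} we index the partitions of diagonal lengths $T$ having $d$ or $e$ parts by chains of integers. In Section~\ref{euclidsec} we show that the same chains are the degree sequences of the Euclidean algorithm. In Section~\ref{basissec} we construct the Jordan basis (Theorem~\ref{basisthm}) and deduce Theorem~\ref{thm1}. In Section~\ref{hesssec} we read the rank of each Hessian matrix from this basis (Theorem~\ref{rankthm}) and deduce Theorem~\ref{thm2}. The two further numerical criteria of \cite{AIK} follow in a few lines (Corollaries~\ref{numcor} and~\ref{sumcor}).

\section{Jordan type and the Euclidean algorithm.}\label{jordansec}

In this section $\kk$ is any field. After a linear change of variables we may assume that $\ell=x$.

\subsection{Chains and their partitions.}\label{chainsec}

\begin{definition}[Chain]\label{chaindef}
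A \emph{chain} is a sequence of integers $\ba=(a_0,\ldots,a_c)$ with
\[
0=a_0<a_1<\cdots<a_c,\qquad a_{c-1}<d,\qquad a_c\in\{d,e\}.
\]
For $1\le m\le c$ we put $n_m=a_m-a_{m-1}$ and $p_m=d+e-a_{m-1}-a_m$, and we let
\[
P(\ba)=(p_1^{n_1},\ldots,p_c^{n_c}).
\]
\end{definition}

We have $p_c\ge d-a_{c-1}>0$. Also
\begin{equation}\label{pmeq}
p_m-p_{m+1}=a_{m+1}-a_{m-1},\qquad\quad \sum_{m=1}^c n_mp_m=a_c(d+e-a_c)=de,
\end{equation}
the sum telescoping because $n_mp_m=(d+e)(a_m-a_{m-1})-(a_m^2-a_{m-1}^2)$. Thus $P(\ba)$ is a partition of $de$ with $a_c$ parts, and its multiplicities $n_m$ determine $\ba$.

\begin{lemma}[Comparison with a rectangle]\label{rectlem}
Let $P=(q_1^{n_1},\ldots,q_c^{n_c})$ be a partition with $r$ parts, where $q_1>\cdots>q_c>0$. Put $a_m=n_1+\cdots+n_m$, and let $s\ge1$. Then $P$ has the same diagonal lengths as the rectangle $(s^r)$ if and only if
\[
q_m=r+s-a_{m-1}-a_m\quad\text{for } 1\le m\le c.
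\]
In particular, the partitions of diagonal lengths $T$ with $d$ or $e$ parts are exactly the $P(\ba)$.
\end{lemma}

\begin{proof}
If row $i$ has length $\lambda_i$, the diagonal lengths have generating function $\sum_{i=0}^{r-1}(t^i-t^{i+\lambda_i})/(1-t)$. So they agree with those of $(s^r)$ exactly when the numbers $i+\lambda_i$ are $s,\ldots,s+r-1$ in some order. On the rows of length $q_m$ these numbers run through the interval
\[
J_m=[\,a_{m-1}+q_m,\ a_m+q_m-1\,],
\]
so the condition is that $J_1,\ldots,J_c$ tile $[s,s+r-1]$. Since $q_{m+1}<q_m$, we have $\min J_{m+1}\le\max J_m$. Hence, if the intervals are disjoint, $J_{m+1}$ lies entirely below $J_m$. They therefore tile exactly when $\max J_m=s+r-1-a_{m-1}$ for all $m$, which is the stated formula.

The diagonal lengths of $(s^r)$ have generating function $(1-t^r)(1-t^s)/(1-t)^2$, so they equal $T$ exactly when $\{r,s\}=\{d,e\}$. In that case the formula reads $q_m=p_m$, and it forces $(a_0,\ldots,a_c)$ to be a chain, because $a_{c-1}<r$ and $a_{c-1}=s-q_c<s$. This gives the last assertion.
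\end{proof}

\subsection{Remainder sequences.}\label{euclidsec}

A form of degree $n$ is prime to $x$ when its coefficient of $y^n$ is non-zero. We may divide by such a form in $\kk[x][y]$.

\begin{definition}[Remainder sequence]\label{remdef}
A \emph{remainder sequence} of type $\ba$, where $\ba$ is a chain, consists of forms $f_0,\ldots,f_c$, each prime to $x$, with $\deg f_m=a_m$ and
\begin{equation}\label{remeq}
f_{m+1}\equiv x^{a_{m+1}-a_{m-1}}f_{m-1}\pmod{f_m}\qquad\text{for }1\le m<c.
\end{equation}
Its \emph{ideal} is $(f_c,\,x^{p_c}f_{c-1})$.
\end{definition}

\begin{lemma}[Euclidean algorithm]\label{euclidlem}
A. Every chain is the type of a remainder sequence.

B. Every CI ideal $I$ with generator degrees $d,e$ is the ideal of a remainder sequence.
\end{lemma}

\begin{proof}
A. Take $f_0=1$, $f_1=y^{a_1}$ and $f_{m+1}=y^{a_{m+1}-a_m}f_m+x^{a_{m+1}-a_{m-1}}f_{m-1}$. Then $f_m$ is a form of degree $a_m$, congruent to $y^{a_m}$ modulo $x$.

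B. Suppose that $u,v$ are coprime forms, and that $v$ is prime to $x$ and has positive degree. The remainder of $u$ on division by $v$ is a non-zero form of degree $\deg u$, whose degree in $y$ is less than $\deg v$. Factoring out its power of $x$, we get
\[
u\equiv x^{\deg u-\deg w}\,w\pmod v,\qquad \deg w<\deg v,
\]
where $w$ is prime to $x$. Also $v,w$ are coprime, as a common factor would divide $u$.

One of the two generators of $I$ is prime to $x$. Call it $g$, choosing one of degree $d$ if possible, and call the other $f$. Apply the step above to $(u,v)=(f,g)$, and keep replacing $(u,v)$ by $(v,w)$ until $w$ is a constant. Name $g$ and the successive forms $w$ as $f_c,f_{c-1},\ldots,f_0$, and let $a_m=\deg f_m$. Since $\deg f=d+e-a_c$, the first step gives $I=(f_c,x^{p_c}f_{c-1})$. The later steps give \eqref{remeq}.

It remains to see that $a_{c-1}<d$. This is clear if $\deg g=d$. Otherwise $\deg f=d<\deg g$ and $x$ divides $f$; then $f$ is its own remainder, and $f_{c-1}$ is a proper factor of $f$.
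\end{proof}

\subsection{The Jordan basis, and the classification.}\label{basissec}

\begin{theorem}[Jordan basis]\label{basisthm}
Let $I$ be the ideal of a remainder sequence $f_0,\ldots,f_c$ of type $\ba$. Then $A=R/I$ is a CI algebra of Hilbert function $T$. For $1\le m\le c$ and $a_{m-1}\le i<a_m$, let $z_i=y^{i-a_{m-1}}f_{m-1}$, a form of degree $i$. The strings
\begin{equation}\label{stringeq}
z_i,\ xz_i,\ \ldots,\ x^{p_m-1}z_i
\end{equation}
form a Jordan basis of $A$ for $x$. In particular $P_{x,A}=P(\ba)$.
\end{theorem}

\begin{proof}
Put $p_{c+1}=0$. We claim that $x^{p_m}f_{m-1}\in I$ for $1\le m\le c+1$. For $m=c+1$ and $m=c$ these are the two generators. For $m<c$, multiply \eqref{remeq} by $x^{p_{m+1}}$ and use \eqref{pmeq} to get
\[
x^{p_m}f_{m-1}\in\big(x^{p_{m+1}}f_m,\ x^{p_{m+1}}f_{m+1}\big)\subseteq\big(x^{p_{m+1}}f_m,\ x^{p_{m+2}}f_{m+1}\big).
\]
The claim follows by descending induction. Hence $x^{p_m}z_i=0$ in $A$ for $a_{m-1}\le i<a_m$.

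As a polynomial in $y$, the form $z_i$ has degree $i$ and a non-zero constant leading coefficient. So the $z_i$ span, over $\kk[x]$, all polynomials of degree less than $a_c$ in $y$; by division by $f_c$, they span $A$ over $\kk[x]$. Thus the strings \eqref{stringeq} span $A$ over $\kk$, and by \eqref{pmeq} they have $de$ elements in all. In particular $A$ is Artinian. The generators of $I$ have degrees $a_c$ and $d+e-a_c$, so $A$ is a CI algebra of Hilbert function $T$ and dimension $de$. The strings are therefore a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{euclidlem} and Theorem~\ref{basisthm}, the CIJT partitions for $T$ are exactly the $P(\ba)$. By Lemma~\ref{rectlem}, these are the partitions of diagonal lengths $T$ with $d$ or $e=d+k-1$ parts.
\end{proof}

We also recover \cite[Theorem 2.19]{AIK}.

\begin{corollary}[Criterion on consecutive parts]\label{numcor}
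A partition $(q_1^{n_1},\ldots,q_c^{n_c})$ of diagonal lengths $T$, with $q_1>\cdots>q_c>0$, is a CIJT if and only if $q_m-q_{m+1}=n_m+n_{m+1}$ for $1\le m<c$.
\end{corollary}

\begin{proof}
Each $P(\ba)$ satisfies these equalities, by \eqref{pmeq}. Conversely, in the notation of Lemma~\ref{rectlem} they say that $q_m+a_{m-1}+a_m$ does not depend on $m$. Its value is $r+s$, where $r=a_c$ and $s=q_c+a_{c-1}$. By that lemma $(s^r)$ has diagonal lengths $T$, so $r\in\{d,e\}$ and Theorem~\ref{thm1} applies.
\end{proof}

\section{Hessians and chains.}\label{hesssec}

In this section $\kk$ has characteristic zero or greater than $j$, and $A=R/\Ann F$ is a CI algebra of Hilbert function $T$.

\subsection{Ranks of the Hessian matrices.}

The following is standard (see \cite{MW}); we include the proof.

\begin{lemma}\label{hesslem}
For $0\le i\le d-1$, the matrix $\Hess^i_\ell(F)$ has the same rank as the multiplication map $\ell^{j-2i}\colon A_i\to A_{j-i}$.
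\end{lemma}

\begin{proof}
For a form $G$ of degree $n$ and $\ell=\xi x+\eta y$ we have $\ell^n\circ G=n!\,G(\xi,\eta)$. So $(j-2i)!\,\Hess^i_\ell(F)$ is the matrix of the bilinear form $(\alpha,\beta)\mapsto\beta\circ(\ell^{j-2i}\alpha\circ F)$ on $R_i=A_i$. The form $\ell^{j-2i}\alpha\circ F$ has degree $i$, so it is killed by every $\beta\in R_i$ only when it is zero, that is, when $\ell^{j-2i}\alpha=0$ in $A$. Thus the matrix and the map have the same kernel.
\end{proof}

\begin{theorem}[Hessian ranks from the chain]\label{rankthm}
Let $P_{\ell,A}=P(\ba)$ and $0\le i\le d-1$, and define $m$ by $a_{m-1}\le i<a_m$. Then
\[
\rk\Hess^i_\ell(F)=\max\{a_{m-1},\ 2i+2-a_m\}.
\]
In particular, $h^i_\ell\ne0$ if and only if $i+1$ is an entry of $\ba$.
\end{theorem}

\begin{proof}
By Lemma~\ref{hesslem} we need the rank of $\ell^{j-2i}\colon A_i\to A_{j-i}$, so we may take $\ell=x$. By Lemma~\ref{euclidlem}B and Theorem~\ref{basisthm}, $A$ has the homogeneous Jordan basis \eqref{stringeq}, for the unique chain $\ba$ with $P(\ba)=P_{x,A}$. The rank is the number of strings that begin in degree at most $i$ and end in degree at least $j-i$.

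For $a_{\mu-1}\le\nu<a_\mu$, the string of $z_\nu$ begins in degree $\nu$ and ends in degree
\[
\nu+p_\mu-1=j+1+\nu-a_{\mu-1}-a_\mu.
\]
If $\mu<m$ this is at least $j+1-a_\mu>j-i$, so all $a_{m-1}$ of these strings count. If $\mu=m$, the string counts exactly when $a_{m-1}+(a_m-1-i)\le\nu\le i$, which gives $\max\{0,\,2i+2-a_{m-1}-a_m\}$ more. The strings with $\mu>m$ begin too late. This proves the formula. The matrix has size $i+1>a_{m-1}$, so it is invertible exactly when $a_m=i+1$.
\end{proof}

\subsection{The correspondence with sets of Hessians.}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The CIJT partitions are the $P(\ba)$, one for each chain. Let $S(\ba)$ be the set of positive entries of $\ba$ that are less than $e$. By Definition~\ref{chaindef}, $S(\ba)$ lies in $\{1,\ldots,\min(d,e-1)\}$. Each subset $S$ of this set comes from exactly one chain: list $0$ and the elements of $S$, and append $e$ unless $d\in S$.

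The active Hessians are the $h^{a-1}$ with $1\le a\le\min(d,e-1)$. By Theorem~\ref{rankthm}, whenever $P_{\ell,A}=P(\ba)$, those not vanishing at $\ell$ are the $h^{a-1}$ with $a\in S(\ba)$. This gives the bijection. For $S=\{a_1<\cdots<a_b=n\}$, the partition $P(\ba)$ is \eqref{expliciteq}, since the appended entry $e$, present when $n<d$, contributes $e-n=d-n+k-1$ parts equal to $d-n$.
\end{proof}

We also recover \cite[Theorem 3.6]{AIK}.

\begin{corollary}[Criterion on partial sums]\label{sumcor}
For $0\le i\le d-1$, we have $h^i_\ell\neq0$ if and only if the $i+1$ largest parts of $P_{\ell,A}$ sum to $(i+1)(j+1-i)$.
\end{corollary}

\begin{proof}
Let $P_{\ell,A}=P(\ba)$ and $n=i+1$, with $a_{m-1}<n\le a_m$. Telescoping as in \eqref{pmeq}, the sum is
\[
a_{m-1}(d+e-a_{m-1})+(n-a_{m-1})p_m=n(d+e-n)-(n-a_{m-1})(a_m-n).
\]
This equals $n(d+e-n)=(i+1)(j+1-i)$ exactly when $n=a_m$. Apply Theorem~\ref{rankthm}.
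\end{proof}

\begin{example}\label{tableex}
Let $T=(1,2,3,3,2,1)$, so $d=3$ and $e=4$. There are eight chains. For each we list the ideal given by Lemma~\ref{euclidlem}A, the Jordan type of $x$, and the ranks of $\Hess^0_x,\Hess^1_x,\Hess^2_x$. A star marks a vanishing Hessian.
\[
\begin{array}{c||c|c|ccc}
\ba&I&P(\ba)&\multicolumn{3}{c}{\text{ranks}}\\
\hline\hline
(0,1,2,3)&(y^3+2x^2y,\ x^2y^2+x^4)&(6,4,2)&1&2&3\\
(0,2,3)&(y^3+x^3,\ x^2y^2)&(5,5,2)&0^*&2&3\\
(0,1,3)&(y^3+x^3,\ x^3y)&(6,3,3)&1&1^*&3\\
(0,3)&(y^3,\ x^4)&(4,4,4)&0^*&1^*&3\\
\hline
(0,1,2,4)&(y^4+x^2y^2+x^3y,\ xy^2+x^3)&(6,4,1,1)&1&2&2^*\\
(0,2,4)&(y^4+x^4,\ xy^2)&(5,5,1,1)&0^*&2&2^*\\
(0,1,4)&(y^4+x^4,\ x^2y)&(6,2,2,2)&1&1^*&2^*\\
(0,4)&(y^4,\ x^3)&(3,3,3,3)&0^*&0^*&2^*
\end{array}
\]
\end{example}

\begin{remark}[Arbitrary characteristic]
The hypothesis on the characteristic enters only through the dual generator $F$ and Lemma~\ref{hesslem}. So Theorems~\ref{thm2} and~\ref{rankthm} hold over every field, finite fields included, once $\Hess^i_\ell(F)$ is replaced by the map $\ell^{j-2i}\colon A_i\to A_{j-i}$.
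\end{remark}

\begin{thebibliography}{AIKY}
\small

\bibitem[AIK]{AIK}
N. Altafi, A. Iarrobino, and L. Khatami: \emph{Complete intersection Jordan types in height two}, J. Algebra 557 (2020), 224--277; arXiv:1810.00716. Numbering follows the version of April 24, 2020.

\bibitem[AIKY]{AIKY}
N. Altafi, A. Iarrobino, L. Khatami, and J. Yam\'eogo: \emph{Number of generators of ideals in Jordan cells of the family of graded Artinian algebras of height two}, arXiv:2006.11794.

\bibitem[AIM]{AIM}
N. Altafi, A. Iarrobino, and P. Macias Marques: \emph{Jordan type of an Artinian algebra, a survey}, arXiv:2307.00957.

\bibitem[Bri]{Bri}
J. Brian\c{c}on: \emph{Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem[GL]{GL}
W.B. Gragg and A. Lindquist: \emph{On the partial realization problem}, Linear Algebra Appl. 50 (1983), 277--319.

\bibitem[HT]{HT}
O. Holtz and M. Tyaglov: \emph{Structured matrices, continued fractions, and root localization of polynomials}, SIAM Rev. 54 (2012), 421--509; arXiv:0912.4703.

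\bibitem[Mac]{Mac}
F.H.S. Macaulay: \emph{The algebraic theory of modular systems}, Cambridge University Press, Cambridge, 1916.

\bibitem[MW]{MW}
T. Maeno and J. Watanabe: \emph{Lefschetz elements of Artinian Gorenstein algebras and Hessians of homogeneous polynomials}, Illinois J. Math. 53 (2009), 593--603.

\end{thebibliography}
\end{document}
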